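\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\ric}{\mathsf{ric}}
\newcommand{\Scal}{\mathsf{Scal}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\Area}{\mathsf{Area}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Open $3$-manifolds with spectral Ricci bounds]{A classification theorem for open $3$-manifolds with spectrally non-negative Ricci curvature and applications}
\author{Claude}
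\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Schoen--Yau--Liu classification of open $3$-manifolds with non-negative Ricci curvature to the spectral condition $\lambda_1(-\gamma\Delta+\ric)\geq 0$, in the optimal range $\gamma<2$ and with no further hypothesis. Such a manifold is diffeomorphic to $\R^3$, or it has $\Ric\geq0$ and its universal covering splits off a line. As consequences:
\begin{itemize}
\item Milnor's conjecture holds for these $3$-manifolds, while it fails for $\gamma=2$;
\item a complete, non-compact, two-sided, stable minimal hypersurface of a $4$-manifold with non-negative sectional (or bi-Ricci) curvature is diffeomorphic to $\R^3$ or totally geodesic.
\end{itemize}
The main step is to prove that weighted area-minimizing boundaries are parabolic. This cannot be seen from their stability, and we deduce it from an estimate in the ambient space.
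\end{abstract}

\maketitle

\section{Introduction}

Schoen and Yau proved in \cite{SY} that an open $3$-manifold with positive Ricci curvature is diffeomorphic to $\R^3$. After partial results by Anderson and Rodriguez \cite{AR}, the case of non-negative Ricci curvature was settled by Liu. Here and below, manifolds are smooth and connected, and \emph{open} means complete, non-compact and without boundary.

\begin{thm*}[{\cite{Liu}}]
An open $3$-manifold with $\Ric\geq0$ is diffeomorphic to $\R^3$, or its universal covering is isometric to $S\times\R$, where $S$ is a complete surface of non-negative curvature.
\end{thm*}

Stable minimal hypersurfaces do not inherit a pointwise Ricci bound from the ambient space, but only a spectral one. Let $\ric(x)$ be the least eigenvalue of the Ricci tensor at $x$. For $\gamma\geq0$, we write $\lambda_1(-\gamma\Delta+\ric)\geq0$ if
\begin{equation}\label{E:spec}
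\int_M\gamma|\nabla\varphi|^2+\ric\,\varphi^2\geq0\qquad\text{for all }\varphi\in C^1_c(M).
\end{equation}
Several classical theorems have sharp versions under \eqref{E:spec}: the Bonnet--Myers and Bishop theorems \cite{AX}, Kasue's theorem \cite{ALS}, and the splitting theorem for manifolds with two ends. We will use the last one.

\begin{thm*}[{\cite{APX,CMMR}}]
Let $M^n$ be an open manifold with at least two ends, satisfying \eqref{E:spec} for some $0\leq\gamma<4/(n-1)$. Then $\Ric\geq0$, and hence $M$ splits off a line.
\end{thm*}

It is natural to ask for the spectral version of the Schoen--Yau--Liu theorem. The work closest to ours is that of Carron \cite{Carron}; see also Chai and Sun \cite{ChaiSun} for rigidity results obtained with weighted minimal surfaces. To our knowledge, the classification was available only under additional hypotheses, such as a Sobolev inequality and integral curvature bounds. Our main result gives it in full.

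\begin{thm}\label{T:main}
Let $(M^3,g)$ be an open manifold with $\lambda_1(-\gamma\Delta+\ric)\geq0$ for some $0\leq\gamma<2$. Then at least one of the following holds.
\begin{enumerate}
\item $M$ is diffeomorphic to $\R^3$.
\item $\Ric\geq0$, and the universal covering of $M$ is isometric to $S\times\R$, where $S$ is a complete surface of non-negative curvature.
\end{enumerate}
\end{thm}

\begin{remark}[On the range of $\gamma$]\label{R:sharp}
The statement fails for $\gamma=2$. Let $(S,g_S)$ be any complete hyperbolic surface, and equip $\R\times S$ with $\de t^2+\cosh^2t\,g_S$. Then $\ric=-2$, and $u=1/\cosh t$ solves $\Delta u=-u$. Hence \eqref{E:spec} holds with $\gamma=2$. For non-compact $S$ these manifolds have one end, and their fundamental group can be free of any finite or countable rank.
\end{remark}

For $\gamma>0$, condition \eqref{E:spec} amounts to the existence of a function $w$ with $\ric\geq\Delta w+|\nabla w|^2/\gamma$. The surfaces adapted to it are the minimizers of the weighted area $\int e^w$. We call a surface $\Sigma$ \emph{parabolic} if, for each compact subset, there are compactly supported functions equal to $1$ on it with arbitrarily small Dirichlet energy. The core of Theorem \ref{T:main} is the next result.

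\begin{thm}\label{T:par}
Let $(M^3,g)$ be an open, simply connected manifold with one end. Let $0<\gamma<2$, and let $w\in C^\infty(M)$ satisfy $\ric\geq\Delta w+|\nabla w|^2/\gamma$. If $E\subset M$ minimizes the $e^w$-weighted perimeter in $M$, then $\partial E$ is parabolic in the metric induced by $g$.
\end{thm}

\begin{remark}[On the role of minimality]\label{R:local}
When $\Ric\geq0$, complete stable minimal surfaces are parabolic by \cite{FCS}, and the proof takes place on the surface. In the spectral setting, that argument requires the weight $e^{3w/2}$, whereas the Ricci bound gives rigidity for the weight $e^w$. The mismatch is real: for every $\gamma>0$, Section \ref{S:final} exhibits a non-parabolic stable surface along which the inequality for $w$ holds strictly. The same example answers a question of Antonelli, Li and Sweeney \cite{ALS} negatively in dimension $3$.
\end{remark}

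We turn to the applications. The first one is the spectral form of Milnor's conjecture in dimension $3$, which is sharp by Remark \ref{R:sharp}.

\begin{corollary}\label{C:Milnor}
An open $3$-manifold satisfying \eqref{E:spec} with $\gamma<2$ has finitely generated fundamental group.
\end{corollary}

The second one concerns two-sided minimal immersions $\Sigma^3\to X^4$, with unit normal $N$ and second fundamental form $A$. Such an immersion is \emph{$\delta$-stable} if
\[
\delta\int_\Sigma\big(|A|^2+\Ric_X(N,N)\big)\varphi^2\leq\int_\Sigma|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^1(\Sigma),
\]
and \emph{stable} if this holds with $\delta=1$. We say that $X$ has non-negative bi-Ricci curvature if $\Ric(e_1,e_1)+\Ric(e_2,e_2)\geq\Sec(e_1,e_2)$, and that $\Ric_2\geq0$ if $\Sec(e_1,e_2)+\Sec(e_1,e_3)\geq0$, for all orthonormal vectors $e_i$. Both conditions follow from $\Sec\geq0$.

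\begin{corollary}\label{C:stable}
Let $\Sigma^3\to X^4$ be a complete, non-compact, two-sided minimal immersion. Suppose that either
\begin{itemize}
\item $X$ has non-negative bi-Ricci curvature and $\Sigma$ is stable,
\end{itemize}
or
\begin{itemize}
\item $X$ has $\Ric_2\geq0$ and $\Sigma$ is $\delta$-stable for some $\delta>1/3$.
\end{itemize}
Then $\Sigma$ is diffeomorphic to $\R^3$, or it is totally geodesic and its universal covering splits off a line.
\end{corollary}

\begin{remark}[On earlier results for stable hypersurfaces]
The ends of such hypersurfaces were studied in \cite{LW,CMMR,HW1}. When $X$ has $\Sec\geq0$ and uniformly positive scalar curvature, stable hypersurfaces are totally geodesic by \cite{CLS,HW2}. Without the scalar curvature bound, stable copies of $\R^3$ occur even if $\Sec>0$, see \cite{CLS}. Corollary \ref{C:stable} shows that there is no other non-rigid topological type. The bound on $\delta$ is optimal, since the catenoid of $\R^4$ is $1/3$-stable \cite{TZ}.
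\end{remark}

\medskip

The strategy is related to the work of Cucinotta and Mondino \cite{CM}. They show that a single parabolic hypersurface can replace both compactness and minimal foliations in splitting arguments, and they derive first Betti number rigidity in this way. Two devices from their paper have counterparts in ours. The parabolicity of a minimizer can be read from perimeter comparisons in the ambient space \cite[Section 5]{CM}. Moreover, when the volume growth is too large for an integration by parts, one can add to the Laplacian a drift built from a distance function \cite[Section 3]{CM}. Their gluing construction is not needed here.

In our setting, the drift is the right-hand side of the equation $\Delta v=f|\nabla v|$, which we solve on a large compact region. Here $f$ behaves like the inverse of the distance from the outer boundary. It absorbs the flux of $v$ before the latter reaches that boundary, whatever the geometry is. The Gauss--Bonnet formula on the level sets of $v$ then gives a scale-invariant estimate (Lemma \ref{L:key}). Perimeter comparison transfers this estimate to any weighted minimizer, which proves Theorem \ref{T:par} and forces $M$ to be contractible unless $\Ric\geq0$. The same estimate provides an exhaustion by balls or solid tori, from which we recognize $\R^3$.

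The level set method is due to Stern \cite{Stern}. It was applied to Green's functions by Munteanu and Wang \cite{MW} and, under a stability inequality, by Chodosh and Li \cite{CL}. Equations of the form $\Delta v=f|\nabla v|$ were brought into this method by Hirsch, Kazaras and Khuri \cite{HKK}. Reducing to exhaustions of genus at most one is the approach of Chodosh, Lai and Xu \cite{CLX}, who assume bounded geometry. The final counting argument is a weighted version of that of J.~Wang \cite{Wang}.

\section{Preliminary lemmas}

For a two-sided surface with unit normal $\nu$, we denote by $A$ the second fundamental form, by $H=\operatorname{tr}A=\dv\nu$ the mean curvature, by $\sK$ the Gauss curvature, and by $\nabla^\top$ the tangential gradient. We will often use $|A|^2\geq H^2/2$ and the Gauss equation
\begin{equation}\label{E:Gauss}
\Ric(\nu,\nu)=\tfrac12\Scal-\sK+\tfrac12(H^2-|A|^2).
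\end{equation}
We also recall from \cite[Theorem 1]{FCS} that, on an open manifold, $-\Delta+V$ is non-negative if and only if $\Delta u=Vu$ has a positive solution. This holds for locally Lipschitz $V$, with $u\in C^2$.

The first lemma makes the curvature bound strict, at the price of increasing $\gamma$.

\begin{lemma}\label{L:strict}
Let $M$ be an open manifold satisfying \eqref{E:spec} with constant $\gamma_0$, and suppose that $\ric<0$ at some point. For each $\gamma>\gamma_0$ there is $w\in C^\infty(M)$ with $\ric>\Delta w+|\nabla w|^2/\gamma$ on $M$.
\end{lemma}

\begin{proof}
Necessarily $\gamma_0>0$. Let $u_0>0$ solve $\gamma_0\Delta u_0=\ric\,u_0$, and set $w_0:=\gamma_0\log u_0$. Then $\ric=\Delta w_0+|\nabla w_0|^2/\gamma_0$, so $w_0$ is not constant. The form $Q(\varphi):=\int\gamma|\nabla\varphi|^2+\ric\,\varphi^2$ satisfies
\[
Q(\varphi)\geq(\gamma-\gamma_0)\int|\nabla\varphi|^2,\qquad Q(\varphi)\geq\Big(\frac1{\gamma_0}-\frac1\gamma\Big)\int|\nabla w_0|^2\varphi^2.
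\]
The second bound follows by integrating $\varphi^2\Delta w_0$ by parts and completing the square.

Let $\{U_j\}_{j\geq1}$ be an exhaustion by bounded, connected, smooth open sets, each containing a point where $\nabla w_0\neq0$. The Poincar\'e inequality gives $\int_{U_j}\varphi^2\leq C_jQ(\varphi)$, with $C_j\geq1$. Thus $Q(\varphi)\geq\int\kappa_0\varphi^2$, where $\kappa_0:=\sum_j2^{-j}C_j^{-1}1_{U_j}$ is locally bounded away from zero. Choose a smooth $V$ with $\ric-\kappa_0\leq V<\ric$. Then $-\gamma\Delta+V$ is non-negative, so $\gamma\Delta u=Vu$ has a smooth positive solution. We take $w:=\gamma\log u$.
\end{proof}

In the rest of this section, $(M^3,g)$ is open, $0<\gamma<2$, and $w\in C^\infty(M)$ satisfies
\begin{equation}\label{E:w}
\kappa:=\ric-\Delta w-\frac{|\nabla w|^2}{\gamma}\geq0.
\end{equation}
We set $z:=3w/2$ and $\beta:=3\gamma/2<3$. Since $\Scal\geq3\,\ric$, we have
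\begin{equation}\label{E:z}
\tfrac12\Scal\geq\kappa+\Delta z+\frac{|\nabla z|^2}{\beta}.
\end{equation}
The next lemma is a standard computation, cf.\ \cite{AX,ChaiSun}.

\begin{lemma}\label{L:stab}
Let $\Sigma\subset M$ be a two-sided surface, and let $\psi$ be Lipschitz with compact support in the interior of $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ is a stable critical point of $\int e^w$, then
\[
\int_\Sigma\kappa\psi^2\leq2\int_\Sigma|\nabla^\top\psi|^2.
\]
\item If $\Sigma$ is a stable critical point of $\int e^z$, then
\[
\int_\Sigma\kappa\psi^2\leq\int_\Sigma a|\nabla^\top\psi|^2+\sK\psi^2,\qquad\text{where }a:=\frac4{4-\beta}<4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A stable critical point of $\int e^h$ satisfies $H=-\partial_\nu h$ and
\[
\int_\Sigma e^h\Big(|\nabla^\top\varphi|^2-\big(|A|^2+\Ric(\nu,\nu)-\Hess\,h(\nu,\nu)\big)\varphi^2\Big)\geq0.
\]
We insert $\varphi=e^{-h/2}\psi$ and $\Hess\,h(\nu,\nu)=\Delta h-\Delta_\Sigma h+H^2$. After an integration by parts,
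\begin{equation}\label{E:stab}
\int_\Sigma\big|\nabla^\top\psi+\tfrac12\psi\nabla^\top h\big|^2\geq\int_\Sigma\big(|A|^2-H^2+\Ric(\nu,\nu)-\Delta h\big)\psi^2.
\end{equation}
Note that $|\nabla h|^2=H^2+|\nabla^\top h|^2$.

For $h=w$, the coefficient of $\psi^2$ on the right is at least $\kappa+\frac12|\nabla^\top w|^2$, by \eqref{E:w} and $\gamma<2$. The integrand on the left is at most $2|\nabla^\top\psi|^2+\frac12\psi^2|\nabla^\top w|^2$. This gives (1).

For $h=z$, the coefficient is at least $\kappa-\sK+|\nabla^\top z|^2/\beta$, by \eqref{E:Gauss}, \eqref{E:z} and $\beta<4$. The integrand on the left is at most $a|\nabla^\top\psi|^2+\psi^2|\nabla^\top z|^2/\beta$. This gives (2).
\end{proof}

We denote by $P_w$ the $e^w$-weighted perimeter, which is the perimeter of the metric $e^wg$. A set $E$ \emph{minimizes $P_w$ in} an open set $U$ if $P_w(E,B)\leq P_w(F,B)$ whenever $B\Subset U$ is open and $E\triangle F\Subset B$. By $\partial E$ we mean the support of the perimeter measure. We use the following classical facts, which are local and do not require $e^wg$ to be complete (see \cite{Maggi} and the references in \cite[Section 2]{CM}):
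\begin{itemize}
\item in dimension $3$, the boundary of a minimizer is a smooth, properly embedded, two-sided, stable surface;
\item minimizers satisfy locally uniform density estimates;
\item a sequence of minimizers subconverges to a minimizer, and limits of boundary points are boundary points.
\end{itemize}
The construction in the next lemma goes back to \cite{SY,Anderson}.

\begin{lemma}\label{L:exist}
Let $\sigma$ be an isometry of $M$ that preserves $w$ and generates a free, properly discontinuous action of $\Z$. Then there is a set $E$ with $\partial E\neq\emptyset$ that minimizes $P_w$ in $M$.
\end{lemma}

\begin{proof}
Fix a path $c$ from a point $q$ to $\sigma q$. Exhaust $M/\Z$ by bounded, connected, smooth open sets $U_j$ containing the projection of $c$, and let $\tilde U_j\subset M$ be their preimages. Consider the functions
\[
\theta\in BV_{loc}(\tilde U_j;\Z)\qquad\text{with}\qquad\theta\circ\sigma=\theta+1.
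\]
The measure $e^w|D\theta|$ descends to $U_j$, and we minimize its total mass $\mathcal M(\theta)$.

A partition of unity gives a smooth $\theta_0:M\to\R$ with $\theta_0\circ\sigma=\theta_0+1$. For generic $t$, the integer part of $\theta_0+t$ is a competitor of finite mass. For any competitor of finite mass, $\theta-\theta_0$ descends to a function in $BV(U_j)$, whose mean can be taken in $[0,1)$. Hence a minimizer $\theta$ exists by $BV$ compactness.

The sets $E^k:=\{\theta\geq k\}$ satisfy $\sigma E^k=E^{k+1}$, so the coarea formula gives $\mathcal M(\theta)=P_w(E^k,\tilde U_j)$ for every $k$. If $F\triangle E^k\Subset\tilde U_j$, then the locally finite sum
\[
\theta':=\theta+\sum_{i\in\Z}\big(1_{\sigma^iF}-1_{\sigma^iE^k}\big)
\]
is a competitor, and $|D\theta'|\leq\sum_i|D1_{\sigma^iF}|$. Thus $P_w(E^k,\tilde U_j)\leq\mathcal M(\theta')\leq P_w(F,\tilde U_j)$, and each $E^k$ minimizes $P_w$ in $\tilde U_j$.

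By the density estimates, the family $\{\partial E^k\}_k$ is locally finite. If none of its members met $c$, then $\theta$ would be constant near $c$, contradicting $\theta\circ\sigma=\theta+1$. So for every $j$ there is a minimizer in $\tilde U_j$ whose boundary meets $c$. A subsequential limit is the required set.
\end{proof}

The following inequality transfers integral estimates from $M$ to a minimizer. It is an integrated form of the area comparison in \cite[Lemma 2.4]{CM}.

\begin{lemma}\label{L:trace}
If $E$ minimizes $P_w$ in $M$, then every non-negative $\zeta\in C^1_c(M)$ satisfies
\[
\int_{\partial E}\zeta\leq\int_M|\nabla\zeta|+\zeta|\nabla w|.
\]
\end{lemma}

\begin{proof}
Let $\xi:=e^{-w}\zeta$ and $G_t:=\{\xi>t\}$. Comparing $E$ with $E\setminus G_t$ gives $P_w(E,G_t)\leq P_w(G_t,M)$ for almost every $t>0$. Integrating in $t$, we get $\int_{\partial E}e^w\xi\leq\int_Me^w|\nabla\xi|$, which implies the claim.
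\end{proof}

We come to the main estimate. Suppose that $M$ is simply connected and has one end. Then every closed connected surface in $M$ is orientable and bounds a unique compact region. We say that the surface \emph{encloses} the subsets of the interior of this region. A compact, connected, smooth domain with connected complement will be called \emph{admissible}. Its boundary is connected, by the Mayer--Vietoris sequence. Every compact set lies in an admissible domain, since one can fill in the bounded components of the complement of a large connected domain.

\begin{lemma}\label{L:key}
Let $M$ be simply connected with one end, and let $\Omega_0$ be admissible. There are constants $c=c(\beta)>0$ and $C_0$ with the following property. For every $L\geq1$ there are an admissible domain $\Omega_1$, containing $\Omega_0$ in its interior, and a function $\rho\in C^2(U;[0,L])$, where $U:=\overline{\Omega_1\setminus\Omega_0}$, such that:
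\begin{enumerate}
\item $\rho=0$ on $\partial\Omega_0$ and $\rho=L$ on $\partial\Omega_1$;
\item for almost every $t\in(0,L)$, the set $S_t:=\{\rho=t\}$ is a smooth, closed, connected surface enclosing $\Omega_0$;
\item the function $s:=|\nabla\rho|$ satisfies
\begin{equation}\label{E:key}
c\int_{\{s>0\}}\Big(s^3+\frac{|\nabla s|^2}{s}+s|\nabla z|^2\Big)\leq2\pi\int_0^L\chi(S_t)\,\de t+C_0.
\end{equation}
\end{enumerate}
The constant $C_0$ does not depend on $L$.
\end{lemma}

\begin{proof}
Set $\mu:=(e^L-1)^{-1}<1$. We denote by $C_0$ various constants that depend only on $\beta$ and on the restrictions of $g$ and $z$ to a fixed neighbourhood of $\Omega_0$.

\smallskip
\textbf{Step 1.} We choose the drift and solve the equation.

\smallskip
Take an admissible $\Omega_1\supset\Omega_0$ with $\sd(\Omega_0,\partial\Omega_1)\geq10\mu^{-2}+2$. Let $d$ be the distance from $\partial\Omega_1$, and let $\tau\in(0,1)$ be such that $d$ is smooth on $\{d\leq\tau\}\subset\Omega_1$. Choose $\Lambda>0$ with $\Lambda\leq e^{\Lambda\tau}-1$, and set
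\[
F:=1+\Lambda+\max_{\{d\leq\tau\}}|\Delta d|+\max_{\partial\Omega_1}\big(|H|+|\nabla z|\big).
\]
Let $1/f$ be a smooth approximation of the $\frac14$-Lipschitz function $\frac1{2F}+\frac14(d-\tau)^+$. We obtain a smooth $f>0$ on $U$ with
\begin{equation}\label{E:f}
|\nabla f|\leq\tfrac12f^2,\qquad f\geq F\ \text{ on }\{d\leq\tau\},\qquad f\leq\mu^2\ \text{ on }\{\sd(\cdot,\Omega_0)\leq1\}.
\end{equation}
Let $v$ solve
\begin{equation}\label{E:v}
\Delta v=f|\nabla v|\ \text{ in }U,\qquad v=1\ \text{ on }\partial\Omega_0,\qquad v=0\ \text{ on }\partial\Omega_1.
\end{equation}
A solution in $C^{2,\alpha}(U)$ exists by the Leray--Schauder theorem, as in \cite[Section 4]{HKK}. Both $v$ and the difference of $v$ with a sub- or supersolution satisfy linear inequalities with bounded drift. Hence the comparison principle, the strong maximum principle and Hopf's lemma apply. In particular, $0<v<1$ in the interior of $U$, and $\nabla v\neq0$ on $\partial U$. The function $v$ is smooth where $\nabla v\neq0$. Since $\Delta v$ is Lipschitz, $v\in W^{3,q}_{loc}$ for all $q<\infty$. By the Morse--Sard theorem for $W^{3,q}$ functions of three variables with $q>3$ \cite{Figalli}, almost every value of $v$ is regular.

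Consider a component of a regular level set in the interior of $U$. It must enclose $\Omega_0$. Otherwise it would bound a compact region in $U$, on which $v$ would be constant by the maximum principle. Two components of the same level set would then be nested, and $v$ would be constant between them. Hence regular level sets are connected, and
\[
\rho:=\log\frac{1+\mu}{v+\mu}
\]
satisfies (1) and (2).

\smallskip
\textbf{Step 2.} We show that
\begin{gather}
|\nabla v|\leq C_0\ \text{ on }\partial\Omega_0,\qquad|\nabla v|\leq1\ \text{ on }\partial\Omega_1,\label{E:bdry}\\
\frac12\int_Uf^2|\nabla v|+\int_{\partial\Omega_1}f|\nabla v|\leq C_0\,\mu^2.\label{E:flux}
\end{gather}

Let $d_0:=\sd(\cdot,\Omega_0)$ be smooth on the collar $\{d_0\leq\tau_0\}\subset U$, where $\tau_0<1$ depends only on $\Omega_0$. Let $\Lambda_0:=1+\max_{\{d_0\leq\tau_0\}}|\Delta d_0|$. On the two collars, consider respectively
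\[
\underline v:=\frac{e^{-\Lambda_0d_0}-e^{-\Lambda_0\tau_0}}{1-e^{-\Lambda_0\tau_0}},\qquad\overline v:=\frac{e^{\Lambda d}-1}{e^{\Lambda\tau}-1}.
\]
By \eqref{E:f},
\[
\Delta\underline v=(\Lambda_0-\Delta d_0)|\nabla\underline v|\geq f|\nabla\underline v|,\qquad\Delta\overline v=(\Lambda+\Delta d)|\nabla\overline v|\leq f|\nabla\overline v|.
\]
Thus $\underline v\leq v\leq1$ on the inner collar and $0\leq v\leq\overline v$ on the outer one, which gives \eqref{E:bdry}. Moreover,
\[
\dv(f\nabla v)=f^2|\nabla v|+\nabla f\cdot\nabla v\geq\tfrac12f^2|\nabla v|.
\]
Integrating over $U$, we see that the left-hand side of \eqref{E:flux} is at most $\int_{\partial\Omega_0}f|\nabla v|\leq C_0\mu^2$.

\smallskip
\textbf{Step 3.} We prove a pointwise inequality on $\{s>0\}$.

\smallskip
Let $\nu:=\nabla\rho/s$, and let $A$, $H$, $\sK$ refer to the level sets of $\rho$. Set $p:=\partial_\nu\log s$ and $y:=p+s$. Equation \eqref{E:v} reads $\Delta\rho=s^2-fs$, that is,
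\begin{equation}\label{E:Hp}
H+p=s-f,\qquad\text{or}\qquad H=2s-y-f.
\end{equation}
Recall that $\nabla_\nu\nu=\nabla^\top\log s$, and that the Ricci identity gives
\[
\dv(\nabla_\nu\nu-H\nu)=\Ric(\nu,\nu)+|A|^2-H^2.
\]
Therefore the vector field
\[
Y_0:=s(\nabla_\nu\nu-H\nu)=\nabla s-(s-f)\nabla\rho
\]
satisfies
\begin{equation}\label{E:Y0}
\dv Y_0=s\Big(\Ric(\nu,\nu)+|A|^2-H^2+|\nabla^\top\log s|^2-Hp\Big).
\end{equation}
Fix $b:=(\beta+3)/2\in(\beta,3)$, and define
\[
Y:=Y_0+\Big(2-\frac b2\Big)s^2\nu-s\nabla z.
\]
By \eqref{E:Hp}, we have $\dv(s^2\nu)=s^2(y-f)$. We combine \eqref{E:Y0} with \eqref{E:Gauss}, \eqref{E:z}, $|A|^2\geq H^2/2$, and
\[
\nabla\log s\cdot\nabla z\leq\frac b4\big(|\nabla^\top\log s|^2+p^2\big)+\frac{|\nabla z|^2}b.
\]
The result is
\[
\frac{\dv Y}s\geq-\sK+\Big(1-\frac b4\Big)|\nabla^\top\log s|^2+\Big(\frac1\beta-\frac1b\Big)|\nabla z|^2+\mathcal Q,
\]
where, substituting $H=2s-y-f$ and $p=y-s$,
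\begin{align*}
\mathcal Q&:=-\frac{H^2}4-Hp-\frac b4p^2+\Big(2-\frac b2\Big)s(y-f)\\
&\phantom{:}=\Big(1-\frac b4\Big)s^2+\frac{3-b}4\,y^2+\frac{fy}2-\frac{f^2}4-\Big(2-\frac b2\Big)sf.
\end{align*}
Since $b<3$ and $p^2\leq2s^2+2y^2$, Young's inequality gives constants $c,C>0$, depending only on $\beta$, with
\begin{equation}\label{E:point}
\dv Y\geq-s\sK+c\Big(s^3+\frac{|\nabla s|^2}s+s|\nabla z|^2\Big)-Csf^2.
\end{equation}

\smallskip
\textbf{Step 4.} We integrate, taking care of the critical set.

\smallskip
Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Set $\eta_j:=\eta(js)$. In this step, the constant $C'$ may depend on $\rho$, $f$ and $U$, but not on $j$. Each field $Z\in\{Y_0,Y\}$ satisfies $|Z-\nabla s|\leq C's$, whence $-\nabla s\cdot Z\leq C's^2$. For large $j$ we have $\eta_j=1$ near $\partial U$. If $n$ is the outer normal of $U$, then
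\begin{equation}\label{E:cut}
\int_U\eta_j\dv Z=\int_{\partial U}Z\cdot n-\int_Uj\eta'(js)\,\nabla s\cdot Z\leq\int_{\partial U}Z\cdot n+\frac{C'}j.
\end{equation}

By \eqref{E:Hp} and \eqref{E:Y0}, we have
\[
\dv Y_0\geq s\big(\Ric(\nu,\nu)+\tfrac12H^2-H(s-f)\big)\geq\tfrac14sH^2-C'.
\]
So \eqref{E:cut} shows that $sH^2$ is integrable on $\{s>0\}$. As $\sK\leq C'+H^2/4$, the positive part of $s\sK$ is integrable too. We apply monotone convergence to the positive and negative parts, and then the coarea and Gauss--Bonnet formulas. This gives
\[
\lim_{j\to\infty}\int_U\eta_j\,s\sK=2\pi\int_0^L\chi(S_t)\,\de t\in[-\infty,4\pi L].
\]
Hence, by \eqref{E:point} and \eqref{E:cut}, the left-hand side of \eqref{E:key} is at most
\[
2\pi\int_0^L\chi(S_t)\,\de t+C\int_Usf^2+\int_{\partial U}|Y\cdot\nu|.
\]

It remains to bound the last two terms by $C_0$. Since $s\leq|\nabla v|/\mu$, the first is bounded by \eqref{E:flux}. On $\partial U$ we have $|Y\cdot\nu|\leq s(|H|+|\nabla z|+2s)$. On $\partial\Omega_0$ this is at most $C_0$, because $s\leq|\nabla v|\leq C_0$ there. On $\partial\Omega_1$ it is at most $3\mu^{-2}f|\nabla v|$, by \eqref{E:bdry} and $f\geq F$. Its integral is again bounded by \eqref{E:flux}.
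\end{proof}

The last lemma is a local form of an estimate of Pogorelov and Castillon \cite{Castillon}. Here $B_r$ denotes the intrinsic ball of radius $r$, for the metric induced by $g$, around a fixed point of the surface.

\begin{lemma}\label{L:Pog}
Let $\Sigma\subset M$ be a two-sided stable critical point of $\int e^z$. If $B_R$ has compact closure in the interior of $\Sigma$, then $\int_{B_{R/2}}\kappa\leq C_1$, where $C_1$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Let $l(r)$ be the length of $\partial B_r$. The Fiala--Hartman inequality (see \cite[Chapter 4]{SST} and \cite{Castillon}) states that, in the sense of distributions on $(0,R)$,
\[
l'(r)\leq2\pi\chi(B_r)-\int_{B_r}\sK\leq2\pi-\int_{B_r}\sK.
\]
Let $\psi:=(1-r/R)^m$ on $B_R$, with $m:=1+2/(4-a)$. Multiplying by $-(\psi^2)'\geq0$ and integrating, we get $\int\sK\psi^2\leq2\pi-\int_0^R(\psi^2)''\,l$. By Lemma \ref{L:stab},
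\[
\int_{B_R}\kappa\psi^2\leq2\pi+\int_0^R\big(a(\psi')^2-(\psi^2)''\big)\,l\,\de r\leq2\pi,
\]
because $am^2\leq2m(2m-1)$. We can take $C_1:=2\pi\cdot4^m$.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:par}}

\begin{proof}[Proof of Theorem \ref{T:par}]
Fix an admissible domain $\Omega_0$, and let $\rho$ be given by Lemma \ref{L:key}. Let $\Psi$ be a smooth function equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Define $\psi:=\Psi(\rho/L)$ on $U$, and extend it by $1$ on $\Omega_0$ and by $0$ outside $\Omega_1$.

The function $\zeta:=|\nabla\psi|^2=L^{-2}\Psi'(\rho/L)^2s^2$ belongs to $C_c^1(M)$. Both $\zeta$ and $\nabla\zeta$ vanish where $s=0$. Where $s>0$, we have
\begin{align*}
|\nabla\zeta|+\zeta|\nabla w|&\leq\frac C{L^2}\big(s^3+s|\nabla s|+s^2|\nabla w|\big)\\
&\leq\frac{3C}{L^2}\Big(s^3+\frac{|\nabla s|^2}s+s|\nabla z|^2\Big),
\end{align*}
with $C$ depending only on $\Psi$. Since $\chi(S_t)\leq2$, Lemmas \ref{L:trace} and \ref{L:key} yield
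\[
\int_{\partial E}|\nabla^\top\psi|^2\leq\int_{\partial E}\zeta\leq\frac{3C\,(4\pi L+C_0)}{c\,L^2},
\]
which tends to $0$ as $L\to\infty$. As $\partial E$ is properly embedded, $\psi$ has compact support on it. Since $\Omega_0$ is arbitrary, $\partial E$ is parabolic.
\end{proof}

We recall some topology. Let $N\subset\operatorname{int}N'$ be solid tori. A \emph{meridian disc} of $N'$ is a properly embedded disc whose boundary is essential in $\partial N'$. The \emph{geometric index} $i(N,N')$ is the least number of points in which a meridian disc of $N'$ meets a core of $N$ transversally. If it vanishes, then $N$ lies in a ball. If $N$ is null-homotopic in $N'$, then the index is even. By Schubert's theorem \cite{Schubert}, nested solid tori satisfy $i(N,N'')=i(N,N')\,i(N',N'')$.

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\Ric\geq0$, the statement is Liu's theorem. So we assume that $\ric<0$ somewhere, and we prove that $M$ is diffeomorphic to $\R^3$. By Lemma \ref{L:strict}, after increasing $\gamma$ within $(0,2)$, there is a smooth $w$ satisfying \eqref{E:w} with $\kappa>0$ everywhere.

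\smallskip
\textbf{Step 1.} $M$ is contractible.

\smallskip
The lift of $w$ to the universal covering $\tilde M$ still satisfies \eqref{E:w}, so \eqref{E:spec} holds on $\tilde M$. As $\ric<0$ somewhere, the spectral splitting theorem shows that $\tilde M$ has one end. Being also simply connected, it has $H^1_c(\tilde M;\Z)=0$. By Poincar\'e duality $H_2(\tilde M;\Z)=0$, and $H_3(\tilde M;\Z)=0$ by non-compactness. Thus $\tilde M$ is contractible, and $\pi_1(M)$ is torsion-free.

Suppose that $\pi_1(M)\neq1$. Then there is a deck transformation of infinite order. Lemma \ref{L:exist} gives a minimizer $E$ of $P_w$ in $\tilde M$ with $\partial E\neq\emptyset$. By Theorem \ref{T:par}, the surface $\partial E$ is parabolic. Lemma \ref{L:stab}(1) then forces $\kappa=0$ on $\partial E$, a contradiction.

\smallskip
From now on $M=\tilde M$. By van Kampen's theorem and the Poincar\'e conjecture \cite{MT}, the compact region bounded by any smooth sphere in $M$ is a ball. If every compact set lies in a ball, then $M$ is an increasing union of balls, hence diffeomorphic to $\R^3$ (see \cite{Brown}; smooth structures are unique in dimension $3$). We therefore assume, for a contradiction, that some compact set $K$ lies in no ball.

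\smallskip
\textbf{Step 2.} $M$ is exhausted by solid tori $N_0\subset N_1\subset\cdots$ containing $K$, with $i(N_0,N_k)\geq2^k$.

\smallskip
Let $\Omega_0\supset K$ be admissible. If almost all the surfaces $S_t$ of Lemma \ref{L:key} had $\chi(S_t)\leq-2$, then \eqref{E:key} would give $4\pi L\leq C_0$. So, for large $L$, some $S_t$ is a sphere or a torus enclosing $\Omega_0$. It is not a sphere, by the choice of $K$. Let $N$ be the compact region bounded by this torus.

Since $M$ is simply connected, the loop theorem gives a compressing disc for $\partial N$ on one of its two sides. There is no such disc outside $N$: attaching a neighbourhood of it to $N$ would produce a region bounded by a sphere, hence a ball containing $K$. So the disc lies inside $N$. Cutting $N$ along it gives a ball, and $N$ is a solid torus.

As $\Omega_0$ is arbitrary, we can choose an exhaustion by such solid tori $N_k$, each contained in the interior of the next and null-homotopic there. Then $i(N_k,N_{k+1})$ is even and non-zero, and the claim follows from Schubert's theorem.

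\smallskip
\textbf{Step 3.} There is $c_0>0$ with the following property. Let $j>k\geq1$, and let $D$ be a meridian disc of $N_j$. Then $D\cap N_k$ contains a connected surface $D_k$ with $\Area(D_k\cap N_0)\geq c_02^k$.

\smallskip
Shrinking $N_k$ slightly, we may assume that $D$ is transverse to $\partial N_k$. We use the following standard surgery. Suppose that a compact embedded surface lies on one side of $\partial N_k$, and that some of its boundary circles bound discs in $\partial N_k$. These circles can be capped off in a thin collar on that side, innermost ones first, so that the surface remains embedded.

Some circle of $D\cap\partial N_k$ is essential in $\partial N_k$. Otherwise, we could cap off the component of $D\setminus N_k$ containing $\partial D$, and get a meridian disc of $N_j$ disjoint from $N_k$. Then $K$ would lie in a ball.

Among the essential circles, choose one that is innermost in $D$, and let $D'\subset D$ be the disc it bounds. Let $D_k$ be the closure of the component of $D'\setminus\partial N_k$ adjacent to $\partial D'$. All its other boundary circles are inessential. Capping them off, we obtain a compressing disc $\hat D$ for $\partial N_k$, on the same side as $D_k$. By Step 2, this side is $N_k$. Hence $\hat D$ is a meridian disc of $N_k$, and we can arrange that $\hat D\cap N_0=D_k\cap N_0$.

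Fix a product structure on $N_0$, with projection $\Pi$ onto the unit disc. Almost every fibre of $\Pi$ is a core of $N_0$ transverse to $\hat D$, so it meets $D_k$ in at least $2^k$ points. The area formula gives $2^k\pi\leq\operatorname{Lip}(\Pi)^2\Area(D_k\cap N_0)$, as claimed.

\smallskip
\textbf{Step 4.} Conclusion of the proof.

\smallskip
Fix $k$, and let $j$ be large. Modify the metric $e^zg$ on $N_j$, within $g$-distance $1$ from $\partial N_j$, so that the boundary becomes strictly convex. By Meeks and Yau \cite{MY}, a meridian curve of $\partial N_j$ bounds a properly embedded disc $D$ of least area. Away from the modified collar, $D$ is a stable critical point of $\int e^z$.

Let $D_k\subset D$ be given by Step 3, and fix $x\in D_k$. Set $R:=\sd(N_k,\partial N_j)-2$, which tends to infinity with $j$. By Lemma \ref{L:Pog}, the intrinsic ball $B_{R/2}(x)\subset D$ satisfies
\begin{equation}\label{E:C1}
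\int_{B_{R/2}(x)}\kappa\leq C_1.
\end{equation}
Schoen's curvature estimate for stable minimal surfaces \cite{Schoen}, applied in the metric $e^zg$, bounds the second fundamental form of $D$ near $N_k$ independently of $j$. Since $\kappa$ is continuous and positive, there is $b_k>0$, independent of $j$, such that $\int_{B_1(x')}\kappa\geq b_k$ for every $x'\in D\cap N_k$.

Suppose that $D_k\not\subset B_{R/2}(x)$. Being connected, $D_k$ then contains points at intrinsic distances $0,2,4,\dots$ from $x$, up to $R/2$. These are the centres of at least $R/4-1$ disjoint unit balls inside $B_{R/2}(x)$. For large $j$, this contradicts \eqref{E:C1}.

Hence $D_k\subset B_{R/2}(x)$ for large $j$, and Step 3 together with \eqref{E:C1} gives
\[
c_0\,2^k\min_{N_0}\kappa\leq C_1.
\]
The constants $c_0$ and $C_1$ do not depend on $k$, so this fails for large $k$. The contradiction proves that $M$ is diffeomorphic to $\R^3$.
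\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{C:Milnor}]
By Theorem \ref{T:main}, the manifold is $\R^3$ or it has $\Ric\geq0$. In the second case, the fundamental group is finitely generated by \cite{Liu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stable}]
Since $A$ is trace-free, every unit vector $e$ tangent to $\Sigma$ satisfies $|Ae|^2\leq\frac23|A|^2$. By the Gauss equation,
\begin{equation}\label{E:Gauss4}
\Ric_\Sigma(e,e)\geq\Ric_X(e,e)-\Sec_X(e,N)-\tfrac23|A|^2.
\end{equation}
If the bi-Ricci curvature is non-negative, this gives $\ric_\Sigma\geq-\Ric_X(N,N)-\frac23|A|^2$. Stability then implies
\begin{equation}\label{E:bi}
\int_\Sigma|\nabla\varphi|^2+\ric_\Sigma\,\varphi^2\geq\frac13\int_\Sigma|A|^2\varphi^2,
\end{equation}
so \eqref{E:spec} holds on $\Sigma$ with $\gamma=1$. If $\Ric_2\geq0$, then $\Ric_X\geq0$, and \eqref{E:Gauss4} gives $\ric_\Sigma\geq-\frac23|A|^2$. In this case, $\delta$-stability implies \eqref{E:spec} with $\gamma=2/(3\delta)<2$.

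Suppose that $\Sigma$ is not diffeomorphic to $\R^3$. By Theorem \ref{T:main}, its universal covering is $S\times\R$, with $S$ of non-negative curvature. In particular, $\ric_\Sigma\equiv0$. We claim that $\Sigma$ has at most quadratic volume growth.

If $S$ is compact, the growth is linear. Otherwise the covering is diffeomorphic to $\R^3$, so $\pi_1(\Sigma)$ contains an element $\sigma$ of infinite order. We argue as in \cite{Anderson}. Fix a point $q$ of the covering, and intersect its Dirichlet domain with $B_r(q)$. This set has the volume of the corresponding ball of $\Sigma$. The ball $B_{2r}(q)$ contains at least $r/\sd(q,\sigma q)$ disjoint translates of it, and has volume $O(r^3)$ by Bishop's inequality. The claim follows.

The logarithmic cut-off now provides functions $\varphi_i\to1$ with $\int_\Sigma|\nabla\varphi_i|^2\to0$. Inserting them in \eqref{E:bi}, or in the $\delta$-stability inequality, gives $A\equiv0$.
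\end{proof}

\section{Conclusive remarks}\label{S:final}

By \cite[Corollary 1.7]{CM}, a complete $3$-manifold with $\Ric\geq0$ and disconnected mean-convex boundary is a product. Antonelli, Li and Sweeney \cite[Theorem 1]{ALS} proved a spectral analogue when one boundary component is compact. In dimension $3$, they assume that $0\leq\gamma<2$ and that some $u>0$ satisfies
\begin{equation}\label{E:ALS}
-\gamma\Delta u+\ric\,u\geq0\ \text{ in }M,\qquad H+\gamma\,\partial_\nu\log u\geq0\ \text{ on }\partial M,
\end{equation}
where $\nu$ is the outer normal. They ask whether compactness can be dropped in low dimensions \cite[Remark 1]{ALS}. In dimension $3$ it cannot, however small $\gamma>0$ is.

\begin{thm}\label{T:counter}
For every $\gamma>0$ there is a complete hyperbolic $3$-manifold with two boundary components on which \eqref{E:ALS} holds with strict inequalities.
\end{thm}

\begin{proof}
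Write the metric of $\mathbb H^3$ as $\de t^2+\cosh^2t\,g_{\mathbb H^2}$. Let $r$ be the distance from a point of $\mathbb H^2$, and set $h:=\varepsilon(\cosh r)^{-1/2}$. On $\mathbb H^2$ we have
\[
\Delta h=-\tfrac14h-\tfrac34h\cosh^{-2}r\leq-\tfrac14h,\qquad|\nabla h|+|\Hess\,h|\leq Ch,
\]
with $C$ independent of $\varepsilon$. Take $M:=\{|t|\leq h\}$, $w:=-\frac{17}{16}t^2$ and $u:=e^{w/\gamma}$. For small $\varepsilon$,
\[
\frac{\gamma\Delta u}u=\Delta w+\frac{|\nabla w|^2}\gamma\leq-\frac{17}8+\frac{5\varepsilon^2}\gamma<-2=\ric.
\]
On each boundary component, $H=2h-\Delta_{\mathbb H^2}h+O(h^3)$ and $\partial_\nu w=-\frac{17}8h+O(h^3)$, uniformly on $\mathbb H^2$. Hence $H+\partial_\nu w\geq h/8+O(h^3)>0$ for small $\varepsilon$.
\end{proof}

In this example, the plane $\{t=0\}$ is a critical point of $\int e^w$. The potential in its second variation is
\[
\Ric(\nu,\nu)-\Hess\,w(\nu,\nu)=\tfrac18<\tfrac14=\lambda_1(\mathbb H^2).
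\]
So it is complete, stable and non-parabolic, as announced in Remark \ref{R:local}. Thus Theorem \ref{T:par} does not follow from the second variation and the curvature bound along the surface. We do not know whether compactness can be dropped in \cite[Theorem 1]{ALS} under the stronger boundary conditions $H\geq0$ and $\partial_\nu u=0$.

\end{document}
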